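\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}

\title{The second term in the product formula for volumes of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

For a smooth complex projective variety $X$ of dimension $d_X$, write $v(X)$ for the volume of $K_X$.
A \emph{fiber space} is a surjective morphism $f: X \to Y$ with connected fibers between such varieties.
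Suppose that $Y$ and the general fiber $F$ are of general type and of positive dimension.
Kawamata's product formula (\cite{Ka}) says that the \emph{excess}
\[
e(f) = \frac{v(X)}{d_X!} - \frac{v(Y)}{d_Y!}\frac{v(F)}{d_F!}
\]
is nonnegative.
Choi, Jung, Park and Won (\cite{CJPW}, see also \cite{CP}) confirmed his expectation that $e(f)=0$ forces $f$ to be birationally isotrivial.
We add to the formula a second term, which grows with $v(Y)v(F)$ at the best possible rate.
We also determine the case of equality and show that it is followed by a gap.

Let $Y_c$ and $F_c$ be the canonical models of $Y$ and $F$.
Let $r$ be the Cartier index of $K_{Y_c}$.
Thus $r=1$ if $d_Y \le 2$, or if $Y$ has a smooth minimal model.

Over a sufficiently small dense open set $U \subset Y$, the canonical models of the fibers form a stable family.
The \emph{variation} $\Var(f)$ is the dimension of the image of its moduli map.
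The pull-back of this family by a morphism $\Spec \bC((t)) \to U$ extends to a stable family over some $\bC[[t^{1/\ell}]]$.
The Galois group acts on the special fiber through a finite cyclic group, whose order does not depend on $\ell$.
We call the least common multiple $\iota$ of all these orders the \emph{monodromy index} of $f$.
We have $\iota=1$ if $f$ is birational to a smooth, semistable or stable family over a projective base.
For arbitrary $f$, the number $\iota$ is bounded in terms of $d_F$ and $v(F)$, by (b) below.

\begin{Thm}\label{main}
For every $n$ there is a constant $\delta_n>0$ with the following property.
Let $f: X \to Y$ be as above, with $d_X=n$ and $\Var(f)=k$.
\begin{enumerate}
\item[(1)] If $k \ge 1$, then
\[
\frac{v(X)}{d_X!} \ge \frac{v(Y)}{d_Y!}\frac{v(F)}{d_F!}
+ \frac{\delta_n}{\iota^n}\bigl(v(Y)v(F)\bigr)^{1-\frac1k}.
\]
\item[(2)] We have $e(f)=0$ if and only if $X$ is birational over $Y$ to a diagonal quotient $(\tilde Y \times F_c)/G$, where $\tilde Y \to Y_c$ is a finite Galois cover with group $G$ which is \'etale in codimension one, and $G$ acts on $F_c$.
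\item[(3)] In all other cases $e(f) \ge \delta_n/r^n$, whatever the fiber is.
\end{enumerate}
\end{Thm}

Theorem~\ref{sharp} shows that the exponent in (1) is optimal for each of $v(Y)$ and $v(F)$, for all $d_Y$, $d_F$ and $k$.
For surfaces, Theorem~\ref{main} goes back to Arakelov and Beauville (\cite{A}, \cite{B}).
For $d_Y=k=1$, a uniform lower bound is due to Codogni, Patakfalvi and Tasin (\cite{CPT}), who also bound from below the volume of the CM line bundle of a stable family of maximal variation.
We take from them the idea of combining effective birationality with the positivity of a single pluricanonical direct image.

Besides the existence of relative canonical models (\cite{BCHM}), we use the following results.
A \emph{stable variety} is a projective semi-log canonical variety with ample canonical divisor.
A \emph{stable family} $g: Z \to T$ over a smooth base is a flat projective family of stable varieties such that $K_{Z/T}$ is $\bQ$-Cartier.

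\begin{enumerate}
\item[(a)] There is an integer $m=m(n) \ge 2$ such that $|mK_V|$ is birational for every smooth projective variety $V$ of general type with $\dim V<n$ (\cite{HM}, \cite{Ta}, \cite{Ts}).

\item[(b)] Stable varieties of given dimension and volume form a proper Deligne--Mumford stack (\cite{Ko}, \cite{HMX}).
So their automorphism groups have bounded order.
Moreover a stable family over a dense open subset of a normal variety has at most one stable extension, and has one after an alteration.
If $Z$ is a stable family over a discrete valuation ring with special fiber $Z_0$, then $(Z,Z_0)$ is log canonical (\cite{Ko}).

\item[(c)] Let $g: Z \to T$ be a stable family over a smooth projective variety.
Then $K_{Z/T}$ is nef, and it is big if the variation is maximal and the general fiber has canonical singularities (\cite{F}, \cite{KP}; see \cite[\S 2]{PX}).
The sheaf $g_*\cO_Z(mK_{Z/T})$ is a nef vector bundle, and it commutes with base change to normal varieties (\cite[Theorem 1.1 and \S 3]{CPT}).

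\item[(d)] If $h: W \to T$ is a fiber space, then $h_*\cO_W(mK_{W/T})$ is weakly positive, hence nef if $T$ is a curve (\cite{V}).
The sheaf $h_*\cO_W(K_{W/T}+N)$ is weakly positive if $N$ is an integral divisor which is $\bQ$-linearly equivalent to a simple normal crossing divisor with coefficients in $[0,1)$ (\cite[Theorem D]{DM}).
\end{enumerate}

We fix $m$ as in (a), and prove the theorem with
\[
\delta_n = \frac{1}{n!\,\bigl((2n+1)m\bigr)^n}.
\]
We shall repeatedly use that an intersection number of nef divisors does not decrease when a factor is replaced by a nef divisor exceeding it by a pseudo-effective class.
Both lower bounds come from an intersection number which is an integer, and which is positive by the next lemma.

\begin{Lem}\label{big}
Let $h: W \to T$ be a fiber space whose general fiber is of general type and of dimension less than $n$.
Suppose that $\cE=h_*\cO_W(mK_{W/T})$ is a nef vector bundle.
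Suppose also that there is a nef and big $\bQ$-divisor $L \le K_{W/T}$ whose restriction to the generic fiber is the pull-back of the canonical divisor of its canonical model.
Then $W \dashrightarrow \bP(\cE)$ is birational onto its image $W_1$, and the tautological class $\xi$ is nef and big on $W_1$.
\end{Lem}

\begin{proof}
Only the bigness needs proof.
We may replace $W$ by a higher model and $L$ by its pull-back.
Let $A$ be very ample on $T$, and put $N=\lceil (m-1)L \rceil$.
Since $(m-1)L$ is nef and big, Kodaira's lemma gives, on a suitable model and for a large integer $\ell$,
\[
N-\tfrac1\ell h^*A \sim_{\bQ} \Delta,
\]
where $\Delta$ is a simple normal crossing divisor with coefficients in $[0,1)$.
We have $mL \le K_{W/T}+N \le mK_{W/T}$.
Hence $\cE'=h_*\cO_W(K_{W/T}+N)$ is a subsheaf of $\cE$ of the same rank.

Take a Bloch--Gieseker cover $\nu: \tilde T \to T$ with $\nu^*A \sim \ell\tilde A$ (\cite[Theorem 4.1.10]{L}).
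We choose it in general position, so that $W \times_T \tilde T$ is smooth and $\Delta$ pulls back to a divisor of the same kind.
By (d) and flat base change, $\nu^*\cE' \otimes \cO(-\tilde A)$ is weakly positive, and hence so is $\nu^*\cE \otimes \cO(-\tilde A)$.
Thus $S^{2j}(\nu^*\cE) \otimes \cO(-j\tilde A)$ is generically generated by global sections for some $j>0$.
On the main component of $W_1 \times_T \tilde T$, the class $2\xi-\tilde A$ is therefore $\bQ$-effective.
The class $\xi+\tilde A$ is ample, because $\cE$ is nef.
So their sum $3\xi$ is big.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $b=d_Y$ and $d=d_F$.
We replace $Y$ by $Y_c$, so that $Y$ has canonical singularities and $K_Y$ is ample.
We keep $X$ smooth, and blow it up whenever necessary so that the rational maps from $X$ considered below are morphisms.

\smallskip
\emph{Step 1. A nef divisor below $K_X$.}
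By (b) and equivariant resolution, there are a Galois alteration $Y' \to Y$ with group $G$, where $Y'$ is smooth and projective, and a stable family $g: Z \to Y'$ extending the pull-back of the canonical model of the generic fiber of $f$.
By uniqueness, $G$ acts on $Z$.
The variety $Z$ is normal, and $Z/G$ is birational to $X$.
We may assume that the map defined by $|mK_Y|$ is a morphism on $Y'$.
If $k=0$, the isomorphisms of the canonical models of the fibers with $F_c$ form an $\Aut(F_c)$-torsor over a dense open set of $Y$.
In this case we use a component of the torsor, so that $Z=Y' \times F_c$ and $G$ acts faithfully on $F_c$.

Fix a rational $b$-form $\theta_Y$ on $Y$ and a rational relative $d$-form $\theta$ on $X$, both nonzero.
We represent $K_Y$, $K_X$ and $K_{Z/Y'}$ by the divisors of $\theta_Y$, $\theta \wedge \theta_Y$ and $\theta$.
The last divisor is $G$-invariant, so it comes from a $\bQ$-Cartier $\bQ$-divisor on $Z/G$.
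Let $Q$ be the pull-back of that divisor to $X$, and let $P=f^*K_Y$.
Then $P$ is nef, and so is $Q$ by (c).
We claim that
\begin{equation}\label{below}
K_X \ge P+Q.
\end{equation}

Let $E$ be a prime divisor on $X$.
If $E$ dominates $Y$, its coefficient in $K_X-P-Q$ is a discrepancy over the canonical model of the generic fiber, so it is nonnegative.
Otherwise $\ord_E$ restricts to $\mu \ord_D$ on $\bC(Y)$, where $\mu$ is a positive integer and $D$ is a prime divisor over $Y$, of discrepancy $a \ge 0$.
Choose a divisor $E'$ over $Z$ lying above $E$, with ramification index $\rho$.
Let $D'$ be the divisor over $Y'$ below $E'$.
Let $Z'$ be the base change of $Z$ to the valuation ring of $D'$, with special fiber $Z'_0$.
By (b), the log discrepancy $\alpha$ of $E'$ with respect to $(Z',Z'_0)$ is nonnegative.

At the generic point of $D$, let $t$ be a uniformizer and $\eta$ a generator of the canonical sheaf.
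The pull-back of $\eta/t$ has a simple pole along $D'$.
So if $K_{Z'}$ is represented by $\omega=\theta \wedge \eta/t$, then $K_{Z'}+Z'_0$ is the pull-back of $K_{Z/Y'}$.
The ramification formula now gives
\[
\alpha=\rho\,(\ord_E\omega+1-\ord_EQ).
\]
On the other hand $\ord_E\omega=\ord_E(K_X-P)-\mu a-\mu$. Therefore
\begin{equation}\label{coefficient}
\ord_E(K_X-P-Q)=\frac{\alpha}{\rho}+(\mu-1)+\mu a,
\end{equation}
which proves (\ref{below}).
The ampleness of $K_Y$ played no role in this computation.
With $G=1$, it thus also recovers the fact that a stable family over a smooth base has canonical total space if its general fiber is canonical.

Put $\kappa_j=Q^{d+j}P^{b-j} \ge 0$ for $0 \le j \le b$.
We have $\kappa_0=v(Y)v(F)$, so that $n!\,e(f)=v(X)-\binom nb\kappa_0$. By (\ref{below}),
\begin{equation}\label{expansion}
v(X) \ge (P+Q)^n=\sum_{j=0}^b\binom n{b-j}\kappa_j \ge \binom nb\kappa_0+\kappa_1.
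\end{equation}

\smallskip
\emph{Step 2. Proof of (1).}
Assume that $k \ge 1$.
Let $\cE=g_*\cO_Z(mK_{Z/Y'})$, and let $Z_1 \subset \bP(\cE)$ be the birational image of $Z$.
The tautological line bundle $\xi$ on $Z_1$ is nef and $G$-linearized.

We first show that $\iota\xi$ descends to a line bundle on $Z_1/G$.
Let $\sigma \in G$ have order $\ell$ and fix a point $y \in Y'$.
Choose formal coordinates $y_i$ at $y$ with $\sigma^*y_i=\zeta^{a_i}y_i$, where $\zeta$ is a primitive $\ell$-th root of unity and $a_i>0$.
For general constants $c_i$, the generic point of the arc $\gamma(u)=(c_iu^{a_i})_i$ lies over $U$.
Since $\sigma\gamma(u)=\gamma(\zeta u)$, the image of the arc in $Y$ is defined over $\bC[[u^\ell]]$.
The family $\gamma^*Z$ is the stable extension for this image, and a generator of the Galois group acts on its special fiber $Z_y$ as $\sigma$.
Hence $\sigma^\iota$ acts trivially on $Z_y$, and so also on the fiber $H^0(Z_y,mK_{Z_y})$ of $\cE$.
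It follows that the stabilizer of every point of $Z_1$ acts trivially on the fiber of $\iota\xi$, which is the criterion for descent.

Let $M$ be the pull-back to $X$ of the descended line bundle.
Let $H$ denote the pull-back, to $X$ or to $Y'$, of the hyperplane class under the map defined by $|mK_Y|$.
Both $M$ and $H$ are nef and Cartier.
Since $\xi$ and $H$ are the moving parts of $mK_{Z/Y'}$ over $Y'$ and of $mK_Y$, the classes $\iota mQ-M$ and $mP-H$ are pseudo-effective.
Thus
\begin{equation}\label{integer}
\iota^{d+k}m^n\kappa_k \ge M^{d+k}H^{b-k} \in \mathbb Z.
\end{equation}

We claim that this integer is positive.
As $H$ is big on $Y'$, it is enough to show that $\xi^{d+k}A^{b-k}>0$ on $Z_1$ for a very ample divisor $A$ on $Y'$.
Let $T \subset Y'$ be the intersection of $b-k$ general members of $|A|$.
It has dimension $k$ and meets every nonempty fiber of the moduli map.
So $Z_T=Z \times_{Y'} T$ has maximal variation over $T$, and $K_{Z_T/T}$ is nef and big by (c).
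Moreover $Z_T$ is canonical, and the direct image of $\cO(mK_{Z_T/T})$ is $\cE|_T$.
Lemma~\ref{big}, applied to a resolution of $Z_T$, shows that $\xi$ is big on the image of $Z_T$ in $Z_1$.
This proves the claim.

By (\ref{integer}) we obtain $\kappa_k \ge (\iota m)^{-n}$.
The Khovanskii--Teissier inequality (\cite[\S 1.6]{L}) then gives
\begin{equation}\label{kappa}
\kappa_1 \ge \kappa_0^{1-\frac1k}\kappa_k^{\frac1k}
\ge (\iota m)^{-n}\bigl(v(Y)v(F)\bigr)^{1-\frac1k}.
\end{equation}
Together with (\ref{expansion}), this proves (1).

\smallskip
\emph{Step 3. The contribution of the unstable fibers.}
Now let $k$ be arbitrary.
Let $\pi: X \to X_c$ be the morphism to the relative canonical model over $Y$, and put
\[
L=\pi^*K_{X_c}-P, \qquad B=L-Q, \qquad \lambda=L^{d+1}P^{b-1}.
\]
The divisor $-B$ is $\pi$-nef, and $\pi_*B \ge 0$ by (\ref{below}).
So $B \ge 0$ by the negativity lemma (\cite[Lemma 3.39]{KM}).
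No component of $B$ dominates $Y$, hence $BP^b \equiv 0$.

By the cone theorem (\cite[Theorem 3.7]{KM}), each $K_{X_c}$-negative extremal ray is spanned by a curve on which $-K_{X_c}$ has degree at most $2n$.
Such a curve is not contracted in $Y$, so the pull-back of $K_Y$ has degree at least $1/r$ on it.
With $c=2nr+1$, it follows that $S=L+cP$ is nef.
Therefore
\[
R=P+Q+\tfrac1cB=\tfrac1cS+\bigl(1-\tfrac1c\bigr)Q
\]
is nef too.
Since $R \le \pi^*K_{X_c} \le K_X$, we have $v(X) \ge R^n$.
Discarding nonnegative terms, we find
\[
R^n-(P+Q)^n=\frac1c\sum_{i=0}^{n-1}BR^i(P+Q)^{n-1-i} \ge c^{-d-1}\beta,
\]
where
\[
\beta=\sum_{i=0}^dBS^iQ^{d-i}P^{b-1}.
\]
Each term of $\beta$ is nonnegative.
As $BP^b \equiv 0$, we may replace $S$ by $L$ in this sum, which gives $\beta=(L^{d+1}-Q^{d+1})P^{b-1}=\lambda-\kappa_1$.
Using (\ref{expansion}), we conclude that
\begin{equation}\label{lambda}
\lambda=\kappa_1+\beta \ge 0, \qquad n!\,e(f) \ge c^{-d-1}\lambda.
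\end{equation}

\smallskip
\emph{Step 4. If $\lambda>0$, then $e(f) \ge \delta_n/r^n$.}
We may assume that the image of $f^*f_*\cO_X(mK_X) \to \cO_X(mK_X)$ is $\cO_X(mK_X-\Phi)$ for a divisor $\Phi$.
Then $\Phi \ge m(K_X-\pi^*K_{X_c})$.
Consider the integral divisor
\[
M'=mK_X-\Phi-\lfloor mP \rfloor.
\]
Over the smooth locus of $Y$, the divisor $P$ is integral and $M' \le mL$.

Let $C$ be the intersection of $b-1$ general members of a very ample multiple of $K_Y$.
It is a smooth curve in the smooth locus of $Y$.
The variety $W=f^{-1}(C)$ is smooth, and $K_{W/C}=(K_X-P)|_W$.
Direct images commute with restriction to $C$, because a general hyperplane contains no associated point of the first higher direct image.
So $M'|_W$ is the pull-back of the tautological class of $f_*\cO_W(mK_{W/C})$, and this bundle is nef by (d).

The divisor $L|_W \le K_{W/C}$ is nef over $C$.
It is also the sum of the nef divisor $Q|_W$ and the effective vertical divisor $B|_W$.
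Hence it is nef, and it is big because $\lambda>0$.
By Lemma~\ref{big}, $M'|_W$ is nef and big.
Thus the integer $(M')^{d+1}(rP)^{b-1}$ is positive, and
\[
m^{d+1}\lambda \ge (M')^{d+1}P^{b-1} \ge r^{1-b}.
\]
Since $c \le (2n+1)r$, the assertion follows from (\ref{lambda}).

\smallskip
\emph{Step 5. If $\lambda=0$, then $f$ has the form described in (2).}
By (\ref{lambda}) we have $\kappa_1=\beta=0$.
So $k=0$ by (\ref{kappa}), and $Z=Y' \times F_c$ with $G$ acting faithfully on $F_c$.
Let $\tilde Y$ be the normalization of $Y$ in $\bC(Y')$.
We have to show that it is unramified over every prime divisor $D \subset Y$.

Let $E \subset X$ be the strict transform of a prime divisor on $X_c$ whose image is $D$.
Since $K_{X_c}$ is ample over $Y$ and $K_Y$ is ample, $ES^dP^{b-1}>0$.
As $\beta=0$, it follows that
\[
\ord_E(K_X-P-Q)=\ord_EB=0.
\]
In the notation of (\ref{coefficient}), this forces $\alpha=0$ and $\mu=1$.
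Here $Z'$ is the trivial family with fiber $F_c$, so $(Z',Z'_0)$ is purely log terminal.
Hence $E'=Z'_0=D' \times F_c$.
An element of the inertia group of $E'$ acts trivially on $F_c$, so $\rho=1$.
The ramification index of $D'$ over $D$ is therefore
\[
\ord_{D'}t=\ord_{E'}t=\rho\mu=1.
\]

\smallskip
\emph{Step 6. Conclusion.}
Suppose that $f$ has the form described in (2).
Then $K_{\tilde Y}$ is the pull-back of $K_Y$.
The ramification formula for a resolution of $\tilde Y \times F_c \dashrightarrow X$ gives
\[
|G|\,v(X) \le K_{\tilde Y \times F_c}^n=\binom nb|G|\,v(Y)v(F).
\]
So $e(f)=0$ by (\ref{expansion}).
If $f$ does not have this form, then $\lambda>0$ by Step 5, and $e(f) \ge \delta_n/r^n$ by Step 4.
This proves (2) and (3).
\end{proof}

\begin{Thm}\label{sharp}
Fix integers $d \ge 1$ and $1 \le k \le b$.
There are positive constants $C_0$, $C_1$, $C_2$ with the following property.
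For all positive integers $q$ and $s$, there is a fiber space $f$ with $d_Y=b$, $d_F=d$, $\Var(f)=k$, $r=1$ and $\iota \le 2$, such that
\[
v(Y)=C_1q^k, \qquad v(F)=C_2(1+s^2+\dots+s^{2k})
\]
and
\[
e(f) \le C_0\bigl(v(Y)v(F)\bigr)^{1-\frac1k}.
\]
\end{Thm}

Since $q$ and $s$ are independent, neither volume can be given a larger exponent in Theorem~\ref{main}(1).
The case $k=1$ shows that the gap in (3) cannot grow with either volume.

\begin{proof}
We may assume that $d=1$ and $b=k$.
Indeed, let $Y_0$ and $F_0$ be fixed products of curves of genus two.
Passing to $X \times Y_0 \times F_0 \to Y \times Y_0$ multiplies $v(Y)$, $v(F)$ and $e(f)$ by constants, and does not change $\Var(f)$, $r$ or $\iota$.

Let $J$ be an elliptic curve, and define
\[
p: J^{k+1} \to J^k, \qquad p(x_0,\dots,x_k)=(x_1-sx_0,\dots,x_k-sx_{k-1}).
\]
We identify $J^{k+1}$ with $J \times J^k$ by means of $x_0$ and $y=p(x)$.
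Then $x_i=s^ix_0+w_i(y)$, where $w_0=0$ and $(w_1,\dots,w_k)$ is an automorphism of $J^k$.
Let $\Theta$ and $\Theta'$ be the sums of the coordinate hyperplanes of $J^{k+1}$ and $J^k$.
Choose $a \in J$ with $2a \ne 0$, and put
\[
\Gamma=\sum_{i=0}^k\bigl(\{x_i=a\}+\{x_i=-a\}\bigr) \in |2\Theta|.
\]
Every component of $\Gamma$ is \'etale over $J^k$.

Let $Y \to J^k$ be the double cover given by a smooth member of $|2q\Theta'|$.
Then $K_Y$ is the pull-back of $q\Theta'$, so $r=1$ and $v(Y)=2\,k!\,q^k$.
Let $X$ be a resolution of the normal Gorenstein double cover of $J \times Y$ given by the pull-back of $\Gamma$.
The general fiber of $f: X \to Y$ is a double cover of $J$, and its volume is the number of branch points:
\[
v(F)=2(1+s^2+\dots+s^{2k}).
\]

The curve $F$ has only finitely many involutions.
So it determines its branch set up to finitely many choices and up to an automorphism of the curve $J$.
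The branch set always contains $a$, which leaves only finitely many possibilities for it.
It determines each $w_i(y)$ up to finitely many choices in turn.
Hence $\Var(f)=k$.

A morphism $\Spec \bC((t)) \to U$ extends to $\Spec \bC[[t]] \to Y$, over which the branch locus is a union of distinct sections.
We separate them by blowing up smooth points of the special fiber, which stays reduced and nodal.
After adjoining $t^{1/2}$, the function whose square root defines the cover has even order along all components of the special fiber.
The normalized double cover then has a reduced nodal special fiber.
So stable reduction is attained over $\bC[[t^{1/2}]]$, and $\iota \le 2$.

Finally, the canonical bundle formula for a double cover gives
\[
v(X) \le 4(\Theta+qp^*\Theta')^{k+1}
=4\sum_{j=0}^k\binom{k+1}jq^j\,\Theta^{k+1-j}(p^*\Theta')^j.
\]
The term with $j=k$ contributes exactly $(k+1)v(Y)v(F)$.
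The class $4s^2\Theta-p^*\Theta'$ is nef, by the inequality of Hermitian forms
\[
\sum_{i=1}^k|z_i-sz_{i-1}|^2 \le 4s^2\sum_{i=0}^k|z_i|^2.
\]
Hence $\Theta^{k+1-j}(p^*\Theta')^j \le (4s^2)^j(k+1)!$, and
\[
e(f) \le 2^{k+3}(4qs^2)^{k-1}.
\]
Since $v(Y)v(F) \ge (qs^2)^k$, the theorem follows.
\end{proof}

\begin{Rem}
It is also asserted in \cite{CJPW} that every birationally isotrivial $f$ has $e(f)=0$.
Theorem~\ref{main}(2) corrects this: the condition in codimension one is necessary.
For example, let $C \to Y$ be a double cover of a curve of genus two with two branch points.
Let $F$ be a curve of genus three with a free involution, and let $X$ be the quotient of $C \times F$ by the diagonal involution.
Then $X \to Y$ is isotrivial, but $v(X)/2!=12$ and $v(Y)v(F)=8$.
\end{Rem}

\begin{Rem}
We do not know whether the factors $\iota^{-n}$ and $r^{-n}$ in Theorem~\ref{main} can be removed.
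The index $\iota$ enters only through the lower bound for $\kappa_k$.
For $k=d_Y$, a bound independent of $\iota$ is a case of Pereira's question on volumes of foliations, which is discussed in \cite{CPT}.
Bounds for such volumes in terms of the volume of a general leaf were obtained in \cite{HJLL}.
\end{Rem}

\end{document}
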